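\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\sT}{\mathbb T}
\newcommand{\sC}{\mathbb C}
\newcommand{\sD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bH}{\mathbf H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
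\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\begin{center}
{\large\sc Defect numbers of Toeplitz plus Hankel operators\\[1ex]
and partial indices after a generic change of variable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize\textbf{Abstract.}
We study Fredholm operators $T(a)+H(b)$ on the Hardy spaces $H^p$, $1<p<\infty$, with arbitrary bounded generating functions. After a generic smooth change of variable on the circle, their defect numbers are given by an explicit formula. In particular, the operator becomes one-sided invertible unless $(a,b-\gamma)$ is a matching pair for some constant $\gamma$. The method also yields the partial indices, in a generic parametrization, of every completely reducible H\"older matrix function. They depend only on the algebraic group generated by its values and on a homotopy class. For step functions we obtain results which need no genericity.}

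\vspace{5mm}

\section{Introduction}

By the theorem of Coburn and Simonenko, a scalar Fredholm Toeplitz operator is invertible from at least one side, so its index determines its defect numbers \cite{BS}. This fails for Toeplitz plus Hankel operators $T(a)+H(b)$. Their index is known for wide classes of generating functions \cite{RS}. Their defect numbers, however, are governed by the partial indices of a $2\times2$ matrix function \cite{E}, and no general method of finding partial indices is known \cite{KAMR,LS}. The explicit theory has therefore been built, by Basor and Ehrhardt \cite{BE} and by Didenko and Silbermann \cite{DS1,DS2}, under the matching condition
\begin{equation*}
a\wt a=b\wt b,\qquad \wt a(t):=a(1/t),
\end{equation*}
which makes that matrix triangular. A survey is given in \cite{DS3}. Even for matching pairs, one range of indices leads to a finite matrix whose rank has to be found case by case.

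Here $a$ and $b$ are arbitrary functions in $L^\infty$. We compare $T(a)+H(b)$ with the operators generated by $a\circ\sigma^{-1}$ and $b\circ\sigma^{-1}$, where $\sigma$ is an orientation preserving diffeomorphism of the unit circle $\sT$ commuting with $t\mapsto1/t$. Such a substitution keeps the values of the generating functions and the order in which they are taken. It changes neither Fredholmness nor the index. Theorem \ref{main} shows that for an open and dense set of $\sigma$ the kernel has dimension
\begin{equation*}
\max\{\ind(T(a)+H(b)),\ \nu(a,b)\}.
\end{equation*}
The number $\nu(a,b)$ comes from a scalar problem, and it is zero unless $(a,b-\gamma)$ is a matching pair for some $\gamma\in\sC$. Note that $H(b-\gamma)=H(b)$. Thus the matching condition, which was introduced to make the problem tractable, is the only obstruction to the Coburn--Simonenko theorem that survives a change of variable.

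The same question can be asked about the partial indices of an $n\times n$ matrix function $G$. Gohberg and Krein \cite{GK} and Bojarski \cite{Boj} proved that an arbitrarily small perturbation of the \emph{values} of $G$ produces indices differing by at most one. We allow no change of the values. Theorem \ref{holder} computes the generic indices for every completely reducible H\"older function $G$. If the algebraic group generated by $G(s)^{-1}G(t)$ contains $SL_n$, they differ by at most one. For other groups they need not, but they are still given by a topological formula.

The closest earlier work concerns isomonodromic deformations, which correspond to piecewise constant $G$ with moving jumps. Heu \cite{Heu} settled the case of rank two, and higher rank was studied by Biswas, Heu and Hurtubise \cite{BHH} and by Landesman and Litt \cite{LL}. From these papers we take the idea that a destabilizing filtration which survives all deformations must be transversal to the connection. For step functions, Theorem \ref{gap} is essentially contained in \cite{LL}. The new elements are the treatment of arbitrary measurable coefficients and of the flip, the exact formula for the defect numbers, and the passage from transversality to a Lie algebra in the proof of Theorem \ref{holder}.

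These results do not decide the invertibility of every individual operator, and exceptional parametrizations do exist. For step functions, however, Section \ref{s5} gives statements valid without exception. They include a complete answer when the jumps lie at $\pm1$ and at one pair of conjugate points.

\section{Spaces and operators}

Let $1<p<\infty$ and $1/p+1/q=1$, and let $\sD$ be the open unit disc. By $P$ we denote the Riesz projection of $L^p=L^p(\sT)$ onto $H^p$. We put $Q:=I-P$ and $(Jf)(t):=t^{-1}f(1/t)$, so that $J^2=I$, $JP=QJ$ and $JaJ=\wt aI$. The Toeplitz and Hankel operators on $H^p$ are
\[
T(a):=PaP,\qquad H(b):=PbJP .
\]
A function $e$ is called even if $\wt e=e$. Functions in $\im P$ and $\im Q$ are identified with their holomorphic extensions inside and outside $\sT$.

Transposition $\top$ refers to the bilinear pairing
\[
\langle\psi,u\rangle:=\frac1{2\pi i}\int_\sT\psi(t)^\top u(t)\,dt
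\]
of $(L^q)^n$ and $(L^p)^n$. Then $P^\top=Q$ and $J^\top=J$. We write $\coker\cA:=\ker\cA^\top$.

Let $M$ be a bounded operator on $(L^p)^n$ and $\cA:=MP+Q$. Since $\cA=(PMP+Q)(I+QMP)$ and the last factor is invertible, $\cA$ has the same Fredholm properties and defect numbers as $PMP$ on $(H^p)^n$. The kernel of $\cA$ consists of the functions $u=\vp_+-\vp_-$, and the cokernel of the functions $\psi=\psi_-$, such that
\begin{equation}\label{kerco}
M\vp_+=\vp_-,\quad M^\top\psi_-=\psi_+,\qquad \vp_+,\psi_+\in\im P,\quad \vp_-,\psi_-\in\im Q .
\end{equation}

We need a standard fact of perturbation theory.

\begin{lemma}\label{pert}
Let $\Omega\subset\mathbb R^N$ be open and connected, and let $\cA(s)$ be Fredholm operators depending holomorphically on $s$ in a complex neighbourhood of $\Omega$.
\begin{enumerate}
\item The points of $\Omega$ where $\dim\ker\cA(s)$ exceeds its minimum over $\Omega$ form a proper real analytic subset.
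\item Let $0\in\Omega$ and let $\dim\ker\cA(s)$ be constant for small real $s$. Then each $u\in\ker\cA(0)$ extends to a holomorphic function $u(s)\in\ker\cA(s)$ of small complex $s$. Moreover, every $\psi\in\coker\cA(0)$ annihilates $\partial_j\cA(0)u$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s_0\in\Omega$. Split off $\ker\cA(s_0)$ in the domain and a complement of $\im\cA(s_0)$ in the target. The main block $\cA_{11}(s)$ is invertible near $s_0$. Its Schur complement $S(s)$ is a finite holomorphic matrix with $S(s_0)=0$ and $\dim\ker S(s)=\dim\ker\cA(s)$. Assertion (i) follows by considering the minors of $S$ and using the connectedness of $\Omega$.

In case (ii), $S$ vanishes for real $s$, hence identically. Take $u(s):=u-\cA_{11}(s)^{-1}\cA_{12}(s)u$ and differentiate $\cA(s)u(s)=0$.
\end{proof}

We now introduce the changes of variable. Let $\cD$ be the set of real functions $\omega\in C^\infty(\sT)$ with $d\omega/d\theta>-1$, where $t=e^{i\theta}$, endowed with the $C^\infty$ topology. We identify $\omega$ with the diffeomorphism
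\[
\sigma(t)=\sigma_\omega(t):=te^{i\omega(t)},
\]
or rather with its lift $\theta+\omega$. Thus $\cD$ is both a convex set and a group. The odd functions $\omega$ form a convex subgroup $\cD_0$, whose elements satisfy $\sigma(1/t)=1/\sigma(t)$. For a scalar or matrix function $a$ we set
\[
a^\sigma:=a\circ\sigma^{-1}.
\]

Fix $\varepsilon\in\{0,1/2\}$ and define
\[
W_\sigma f:=e^{i\varepsilon\omega}f\circ\sigma,\qquad P_\sigma:=W_\sigma PW_\sigma^{-1},\qquad Q_\sigma:=I-P_\sigma .
\]
A substitution in the Cauchy integral gives
\begin{equation}\label{kern}
((P_\sigma-P)f)(t)=\frac1{2\pi i}\int_\sT\left(\frac{e^{i\varepsilon(\omega(t)-\omega(\tau))}\sigma'(\tau)}{\sigma(\tau)-\sigma(t)}-\frac1{\tau-t}\right)f(\tau)\,d\tau .
\end{equation}
The function $(\sigma(\tau)-\sigma(t))/(\tau-t)$ is smooth and non-vanishing on $\sT\times\sT$, and it equals $\sigma'$ on the diagonal. Hence the kernel in \eqref{kern} is smooth. It depends continuously on $\omega$. If $\omega$ is an affine function of finitely many parameters, the kernel is holomorphic in them near their real values.

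\begin{proposition}\label{var}
Let $\cA=MP+Q$ be Fredholm and put $\cA_\sigma:=MP_\sigma+Q_\sigma$.
\begin{enumerate}
\item All operators $\cA_\sigma$ are Fredholm with the same index. The minimum of $\dim\ker\cA_\sigma$ over $\cD$ is attained on an open and dense set. The same holds for $\cD_0$.
\item For $u\in\ker\cA$ and $\psi\in\coker\cA$, the quantity
\[
B_\omega(u,\psi):=\frac{d}{ds}\langle\psi,\cA_{\sigma_{s\omega}}u\rangle\Big|_{s=0}
\]
is linear in $\omega$. It vanishes if $\dim\ker\cA_{\sigma_{s\omega}}$ is constant for small real $s$. If $\omega$ is a trigonometric polynomial, then in the notation \eqref{kerco}
\begin{equation}\label{obs}
B_\omega(u,\psi)=\langle\psi_+,Q\xi\vp_+\rangle-\langle\psi_-,P\xi\vp_-\rangle,\qquad \xi:=i\omega\Big(t\frac d{dt}+\varepsilon\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The difference $\cA_\sigma-\cA=(M-I)(P_\sigma-P)$ is compact and norm continuous in $\omega$. So the index is constant and the set of minimizers is open. By Lemma \ref{pert}(i), all but finitely many points of any segment starting at a minimizer are minimizers. This proves density.

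The vanishing statement is Lemma \ref{pert}(ii). On smooth functions, the derivative of $W_{\sigma_{s\omega}}$ at $s=0$ is $\xi$, so that of $P_{\sigma_{s\omega}}$ is $\xi P-P\xi=Q\xi P-P\xi Q$. For a trigonometric polynomial $\omega$ both terms have finite rank, and the formula extends to $L^p$. Since $(M^\top-I)\psi=\psi_+-\psi_-$, we get
\[
B_\omega(u,\psi)=\langle\psi_+-\psi_-,\,Q\xi\vp_++P\xi\vp_-\rangle .
\]
The pairing vanishes on $\im P\times\im P$ and on $\im Q\times\im Q$, which gives \eqref{obs}.
\end{proof}

\section{A method to find the defect numbers for $L^\infty$-generating functions}

In this section $n=1$, $\varepsilon=1/2$, $\sigma\in\cD_0$ and $M=aI+bJ$ with $a,b\in L^\infty$. We write
\[
A:=T(a)+H(b),\qquad A^\sigma:=T(a^\sigma)+H(b^\sigma),
\]
and assume that $A$ is Fredholm on $H^p$. The choice of $\varepsilon$ ensures that $W_\sigma J=JW_\sigma$. Also $W_\sigma a^\sigma=aW_\sigma$. Hence $\cA_\sigma$ is similar to $(a^\sigma I+b^\sigma J)P+Q$. Consequently, $A^\sigma$ is Fredholm, $\ind A^\sigma=\ind A$, and $\dim\ker A^\sigma=\dim\ker\cA_\sigma$.

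For $\gamma\in\sC$ consider the space
\[
\cN_\gamma(a,b):=\{f\in H^p:\ af+(b-\gamma)Jf=0\}\subset\ker A
\]
and put
\[
\nu(a,b):=\max_{\gamma\in\sC}\dim\cN_\gamma(a,b).
\]
If $0\ne f\in\cN_\gamma(a,b)$, then also $\wt aJf+(\wt b-\gamma)f=0$. As $f\ne0$ almost everywhere, it follows that
\begin{equation}\label{match}
a\wt a=(b-\gamma)(\wt b-\gamma)\quad\text{a.e. on }\sT .
\end{equation}
Thus at most two values of $\gamma$ matter, and $\nu(a,b)=0$ if \eqref{match} holds for none.

\begin{lemma}\label{inv}
The dimension of $\cN_\gamma(a^\sigma,b^\sigma)$ does not depend on $\sigma\in\cD_0$.
\end{lemma}

\begin{proof}
Since $\cD_0$ is a group, it suffices to show that the dimension does not decrease when we pass from $(a,b)$ to $(a^\sigma,b^\sigma)$. The equation defining $\cN_\gamma$ is preserved under multiplication of $f$ by even functions.

Let $\cN_\gamma(a,b)\ne\{0\}$. Choose a non-zero $f$ in this finite-dimensional space whose order $N$ of vanishing at the origin is maximal. Then $N+1\ge\dim\cN_\gamma(a,b)$. The function $f$ has no other zero $z_0\in\sD$, because multiplication by the even function $t/((t-z_0)(1-z_0t))$ would raise the order.

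Therefore $f=t^Ne^w$ with $w$ holomorphic in $\sD$. Since $e^w\in H^p$, the $L^1$-means of $\operatorname{Re}w$ are bounded, and so are the Taylor coefficients of $w$. Put $w_r(t):=w(rt)$ and $f_r:=t^Ne^{w_r}$. Then $f_r\to f$ in $L^p$ as $r\uparrow1$, and
\[
W_\sigma^{-1}f_r=t^N\exp(w_r\circ\sigma^{-1}+w_*)
\]
with a smooth function $w_*$ independent of $r$.

By \eqref{kern} with $\varepsilon=0$, the operator $g\mapsto Q((Pg)\circ\sigma^{-1})$ has a smooth kernel. Hence $v_r:=Q(w_r\circ\sigma^{-1}+w_*)$ converges uniformly to a function $v$. The functions $e^{-v_r-\wt v_r}W_\sigma^{-1}f_r$ belong to $t^NH^\infty$, so their limit
\[
F:=e^{-v-\wt v}\,W_\sigma^{-1}f
\]
belongs to $t^NH^p$. The first factor is even, so $0\ne F\in\cN_\gamma(a^\sigma,b^\sigma)$. This space then contains the $N+1$ independent functions $(t+1/t)^jF$, $0\le j\le N$.
\end{proof}

For our operator $M$, the relations \eqref{kerco} can be written with $\vp_+=f$, $\vp_-=Jg$, $\psi_-=Jh$, $\psi_+=l$, where $f,g\in H^p$ and $h,l\in H^q$. They become
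\begin{equation}\label{fghl}
af+bJf=Jg,\qquad aJh+\wt bh=l .
\end{equation}
Here $f$ runs through $\ker A$. The next result is the key to the method.

\begin{proposition}\label{key}
Let $u\in\ker\cA$ and $\psi\in\coker\cA$ be non-zero. Then
\begin{equation}\label{wr}
\sum_{m=1}^\infty B_{\sin m\theta}(u,\psi)\,z^{m-1}=-\frac z2\,\big(l(z)f'(z)-h(z)g'(z)\big),\quad z\in\sD .
\end{equation}
If this function vanishes identically, then $l/h$ is a constant $\gamma$, and $f\in\cN_\gamma(a,b)$.
\end{proposition}

\begin{proof}
By \eqref{fghl} we have $g=\wt aJf+\wt bf$. So the $H^1$-function
\[
w:=t(lf-hg)=af\wt h-\wt ah\wt f
\]
satisfies $\wt w=-w$. Hence it is constant, and therefore zero. Thus
\begin{equation}\label{lf}
lf=hg .
\end{equation}

For $\omega=\sin m\theta$ we have $\xi=\frac12(t^m-t^{-m})(t\frac d{dt}+\frac12)$, and $\xi$ commutes with $J$. Formula \eqref{obs} gives
\[
B_\omega(u,\psi)=\langle l,Q\xi f\rangle-\langle h,Q\xi g\rangle .
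\]
This is the Taylor coefficient at $z^{m-1}$ of
\[
-\tfrac12\big(z(lf'-hg')+\tfrac12(lf-hg)\big).
\]
Together with \eqref{lf}, this proves \eqref{wr}.

Now let $lf'=hg'$. Then \eqref{lf} yields $h(fg'-gf')=0$. Since $f\neq0$ and $h\ne0$, the quotient $g/f=l/h$ is a constant $\gamma$. The first equation \eqref{fghl} then says that $f\in\cN_\gamma(a,b)$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $a,b\in L^\infty$ and let $A=T(a)+H(b)$ be Fredholm on $H^p$. Then for every $\sigma\in\cD_0$
\begin{equation}\label{formula}
\dim\ker A^\sigma\ge\max\{\ind A,\ \nu(a,b)\},
\end{equation}
and equality holds on an open and dense subset of $\cD_0$. For all large $N$, equality holds for Lebesgue almost every $\omega=\sum_{m=1}^Ns_m\sin m\theta$ in $\cD_0$.
\end{theorem}

\begin{proof}
The inequality follows from $\ind A^\sigma=\ind A$ and Lemma \ref{inv}. By Proposition \ref{var}(i), it suffices to prove equality at one minimizer $\sigma$ of the left-hand side. Replacing $(a,b)$ by $(a^\sigma,b^\sigma)$, we may assume that the identity is a minimizer.

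If $\ker A$ or $\coker A$ is trivial, then $\dim\ker A=\max\{\ind A,0\}$ and we are done. Otherwise fix a non-zero $\psi\in\coker\cA$. The set of minimizers is open, so Proposition \ref{var}(ii) shows that $B_{\sin m\theta}(u,\psi)=0$ for all $m$ and all $u\in\ker\cA$. By Proposition \ref{key}, $\ker A=\cN_\gamma(a,b)$ with $\gamma=l/h$. Hence $\dim\ker A\le\nu(a,b)$.

Finally, the open and dense set of minimizers contains a sine polynomial. The last assertion now follows from Lemma \ref{pert}(i).
\end{proof}

\begin{corollary}\label{cob}
Let $T(a)+H(b)$ be Fredholm. Exactly one of the following holds.
\begin{enumerate}
\item The operator $T(a^\sigma)+H(b^\sigma)$ is one-sided invertible for an open and dense set of $\sigma\in\cD_0$.
\item It is one-sided invertible for no $\sigma\in\cD_0$.
\end{enumerate}
The second case occurs if and only if $\nu(a,b)>\max\{\ind A,0\}$. In particular, it occurs only if $(a,b-\gamma)$ is a matching pair for some constant $\gamma$.
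\end{corollary}

\begin{remark}\label{nu}
Suppose that \eqref{match} holds. Fredholmness implies that $a$ is invertible in $L^\infty$ \cite{DS3}, so $c:=a/(b-\gamma)$ is a bounded function with $c\wt c=1$. Then $\cN_\gamma=\{f\in H^p:cf=-Jf\}$. This is the subspace of $\ker T(c)$ denoted by $\im\mathbf P_c^-$ in \cite{DS2,DS3}, where it is described for Fredholm $T(c)$.

For example, let $c$ be continuous and $\kappa:=-\wind c$. Write $c=c(1)t^{-\kappa}e^w$ with $\wt w=-w$. Multiplication by $e^{Pw}$ identifies $\cN_\gamma$ with the space of polynomials $F$ satisfying $c(1)F=-t^{\kappa-1}\wt F$. Its dimension is $0$ for $\kappa\le0$. For $\kappa>0$ it is $\lfloor\kappa/2\rfloor$ if $c(1)=1$, and $\lceil\kappa/2\rceil$ if $c(1)=-1$. So for continuous $a$ and $b$, the right-hand side of \eqref{formula} is computed from winding numbers and signs.
\end{remark}

\section{Matrix generating functions}

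Now let $\varepsilon=0$ and $\sigma\in\cD$. Let $G\in L^\infty_{n\times n}$ be such that $T(G)$ is Fredholm on $(H^p)^n$. By Simonenko's theorem \cite{BS,LS},
\begin{equation}\label{fact}
G=G_-DG_+,\qquad D=\diag(t^{\kappa_1},\dots,t^{\kappa_n}),
\end{equation}
where the entries of $G_+^{-1}$, $G_+$, $G_-$, $G_-^{-1}$ lie in $H^p$, $H^q$, $\overline{H^p}$, $\overline{H^q}$, respectively. We put $Y_+:=G_+^{-1}$ and $Y_-:=G_-D$, so that $GY_+=Y_-$. The partial indices $\kappa_j$ are determined by the numbers
\[
\dim\ker T(t^{-m}G)=\sum_j\max\{m-\kappa_j,0\},\qquad m\in\mathbb Z .
\]

Call $\sigma$ \emph{generic} for $G$ if it minimizes $d_m(\sigma):=\dim\ker T(t^{-m}G^\sigma)$ over $\cD$ for every $m$. The functions $t^{-m}G^\sigma$ and $(t^{-m}G)^\sigma$ differ by a smooth non-vanishing scalar factor of winding number zero. Therefore $d_m(\sigma)=\dim\ker\cA_\sigma$ for $M=t^{-m}G$.

If all $\kappa_j$ lie in $[-m_0,m_0]$ and $\sigma$ minimizes $d_m$ for $|m|\le m_0$, then the partial indices of $G^\sigma$ lie in the same interval, so $\sigma$ minimizes every $d_m$. By Proposition \ref{var}(i), the generic $\sigma$ thus form an open and dense set. On this set the partial indices of $G^\sigma$ are constant. We call them the \emph{generic partial indices} of $G$.

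\begin{theorem}\label{gap}
Let $G\in L^\infty_{n\times n}$ and let $T(G)$ be Fredholm.
\begin{enumerate}
\item If the identity is generic for $G$, then
\begin{equation}\label{trans}
(Y_+^{-1}Y_+')_{ij}=0,\qquad (Y_-^{-1}Y_-')_{ij}=0\qquad\text{whenever }\kappa_i-\kappa_j\ge2 .
\end{equation}
\item Suppose that there are no proper non-zero subspaces $V_\pm\subset\sC^n$ with $G(t)V_+=V_-$ almost everywhere. Then the generic partial indices fill an interval of integers without gaps.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $m$ with $\kappa_j<m<\kappa_i$. For $M=t^{-m}G$, the relations \eqref{kerco} are satisfied by
\[
\vp_+=Y_+e_j,\quad \vp_-=t^{-m}Y_-e_j,\quad \psi_+=(Y_+^{-1})^\top e_i,\quad \psi_-=t^m(Y_-^{-1})^\top e_i .
\]
By Proposition \ref{var}(ii) and linearity, the right-hand side of \eqref{obs} vanishes for $\omega=t^r$, $r\in\mathbb Z$. Up to a non-zero factor, it equals the coefficient at $z^{-r-2}$ of $\psi_+^\top\vp_+'$ if $r\le-2$, and of $\psi_-^\top\vp_-'=O(z^{-3})$ if $r\ge1$. Hence both functions vanish identically. This is \eqref{trans}.

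For (ii) we may assume that the identity is generic. Suppose that an integer $m$ is not a partial index, but that there are indices on both sides of it. By \eqref{trans}, the derivatives of the columns $Y_\pm e_j$ with $\kappa_j<m$ are linear combinations of the same columns. So these columns span constant subspaces $V_\pm$, and $GV_+=V_-$. This contradicts the assumption.
\end{proof}

For $n=2$, assertion (ii) says that $T(G^\sigma)$ is one-sided invertible for generic $\sigma$, unless $G$ becomes triangular after multiplication by constant matrices. For larger $n$ we can determine the generic indices completely if $G$ is H\"older continuous and completely reducible.

Let $G:\sT\to GL_n(\sC)$ be continuous, and let $\bH$ be the Zariski closure of the group generated by all $G(s)^{-1}G(t)$. This group is connected, and the loop $G(1)^{-1}G$ defines a class $[G]\in\pi_1(\bH)$. Neither $\bH$ nor $[G]$ changes if $G$ is replaced by $G^\sigma$. We call $G$ \emph{completely reducible} if $\sC^n$ is a direct sum of irreducible $\bH$-modules or, equivalently, if $\bH$ is reductive. This holds, for instance, if $\bH$ acts irreducibly, or if $G$ is unitary or Hermitian.

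For reductive $\bH$, the group $\pi_1(\bH)$ is the quotient of the cocharacter lattice of a maximal torus by the coroot lattice. Every class contains a cocharacter $\lambda$ such that
\begin{equation}\label{minus}
|\langle\alpha,\lambda\rangle|\le1\quad\text{for all roots }\alpha ,
\end{equation}
and this $\lambda$ is unique up to the Weyl group \cite[Ch.~VIII, \S7.3]{Bou}. We call it the minuscule cocharacter of the class.

\begin{theorem}\label{holder}
Let $G:\sT\to GL_n(\sC)$ be H\"older continuous and completely reducible, and let $\lambda$ be the minuscule cocharacter of $[G]$. Then the generic partial indices of $G$ are the integers $\kappa_j$ such that $\lambda(t)$ has the eigenvalues $t^{\kappa_1},\dots,t^{\kappa_n}$ on $\sC^n$.
\end{theorem}

\begin{proof}
Let $G\in C^\mu$, $0<\mu<1$. Then the factors in \eqref{fact} and their inverses are H\"older continuous up to $\sT$. The operators $t^{-m}GP+Q$ are Fredholm on $(C^\mu)^n$, with the same kernels as on $(L^p)^n$ \cite{LS}.

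Let $\kappa_j$ be the generic indices. For a matrix $X$, let $[X]_>$ be obtained from $X$ by keeping only the entries with $\kappa_i>\kappa_j$. Given a generic $\sigma$ and a factorization of $G^\sigma$, put
\[
\beta_\pm:=[Y_\pm^{-1}Y_\pm']_> ,
\]
and let $\fa$ be the linear span of all values of $\beta_+$ and $\beta_-$. It is also the span of their Taylor coefficients at $0$ and $\infty$. By \eqref{trans}, matrices in $\fa$ have non-zero entries only where $\kappa_i=\kappa_j+1$.

Choose $\sigma$ and the factorization so that $k:=\dim\fa$ is as large as possible, and replace $G$ by $G^\sigma$. The plan is to show that the flags defined by $Y_\pm$ sweep out two submanifolds when the contour is deformed, and that the matrices $G(t)$ map one of them to the other.

\smallskip
\emph{Step 1. Deformation of the contour.}
Let $\cT$ be the space of complex trigonometric polynomials of degree at most $N$, where $N$ will be chosen later. For small $\omega\in\cT$, the map $\sigma_\omega(\zeta)=\zeta e^{i\omega(\zeta)}$ is univalent on the annulus $1/2\le|\zeta|\le2$. Formula \eqref{kern} defines the Cauchy projection of the curve $\sigma_\omega(\sT)$, transplanted to $\sT$.

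The operators $\sigma_\omega^{-m}GP_{\sigma_\omega}+Q_{\sigma_\omega}$ on $(C^\mu)^n$ are holomorphic in $\omega$, and their kernel dimensions are constant for small real $\omega$. Apply Lemma \ref{pert}(ii) with $m=\kappa_j+1$ to the $j$th columns of $Y_\pm$. We obtain matrices $Y_+^\omega$ and $Y_-^\omega$, holomorphic inside and outside $\sigma_\omega(\sT)$, such that $Y_-^\omega D^{-1}$ is holomorphic at infinity and
\begin{equation}\label{jump}
G(t)\cY_+(t,\omega)=\cY_-(t,\omega)\quad(t\in\sT),\qquad \cY_\pm(\zeta,\omega):=Y_\pm^\omega(\sigma_\omega(\zeta)).
\end{equation}

The boundary values depend holomorphically on $\omega$ in the H\"older norm. By Cauchy's formula and the maximum principle, $\cY_+$ and $\cY_-$ are continuous on the closed half-annuli $1/2\le|\zeta|\le1$ and $1\le|\zeta|\le2$. They are holomorphic in $\omega$ there, and holomorphic in $\zeta$ at interior points. For small $\omega$, the matrices $Y_+^\omega$ and $Y_-^\omega D^{-1}$ are invertible in their closed domains, by continuity. In particular, for small real $\omega$ they give a factorization of $G^{\sigma_\omega}$, and $\sigma_\omega$ is generic.

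Let $f_\pm(\zeta,\omega)$ be the flag whose $m$th subspace is spanned by the columns of $\cY_\pm(\zeta,\omega)$ with $\kappa_j\le m$. We identify the tangent space of the flag manifold at this point with the space of matrices $[X]_>$. A variation $\delta\cY_\pm$ then corresponds to $[\cY_\pm^{-1}\delta\cY_\pm]_>$.

\smallskip
\emph{Step 2. The rank of $f_\pm$.}
Fix a small real $\omega$, and let a dot denote the derivative in some direction in $\cT$. By \eqref{jump}, the functions $\cY_\pm^{-1}\dot\cY_\pm$ agree on $\sT$. Hence they form one function $L$ which is holomorphic across $\sT$. In the variable $z=\sigma_\omega(\zeta)$, with $v(z):=\dot\sigma_\omega(\zeta)$ and $Y_\pm=Y_\pm^\omega$, we have off $\sT$
\[
[L]_>=[Y_\pm^{-1}\dot Y_\pm]_>+v\beta_\pm .
\]
For the upper sign, the first term on the right is holomorphic in $\sD$. For the lower sign, it is holomorphic outside $\sT$ and vanishes at infinity, because its $(i,j)$ entry is $O(z^{\kappa_j-\kappa_i})$. Comparing Laurent expansions, we find
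\begin{equation}\label{L}
[L]_>=Q(v\beta_+)+P(v\beta_-),
\end{equation}
where $v\beta_+$ is expanded just inside $\sT$ and $v\beta_-$ just outside. Thus $[L]_>$ takes its values in the space $\fa$ belonging to $\sigma_\omega$. The same is true of the derivative of $f_\pm$ with respect to $\zeta$, which is $\sigma_\omega'\beta_\pm$.

By the maximality of $k$, the differential of $f_\pm$ with respect to $(\zeta,\omega)$ has rank at most $k$ for real $\omega$ and interior $\zeta$. Its minors are holomorphic in $\omega$, so this remains true for all small complex $\omega$. By continuity, the differential with respect to $\omega$ has rank at most $k$ also for $\zeta\in\sT$.

Now take $\omega=0$, where $v=iz\dot\omega$. For $v=z^{-r}$ with $r\ge1$, the right-hand side of \eqref{L} is $z^{-r}$ times the $r$th partial sum of the Taylor series of $\beta_+$. For $v=z^r$, it is $z^r$ times the sum of the terms of degree at least $-r$ in the expansion of $\beta_-$. We fix $N$ so large that these partial sums span $\fa$. Then for every $t\in\sT$ the differential of $f_\pm(t,\cdot)$ at $0$ has image $\fa$.

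By the constant rank theorem, the image of $f_\pm(t,\cdot)$ is the germ $Z_\pm(t)$ of a $k$-dimensional complex submanifold at $f_\pm(t,0)$. Its tangent space at this point is $\fa$.

\smallskip
\emph{Step 3. The germs are locally independent of $t$.}
Fix $t_0\in\sT$ and a $k$-dimensional subspace $U\subset\cT$ on which the differential of $f_+(t_0,\cdot)$ at $0$ is injective. Choose coordinates $(x,y)$, with $x\in\sC^k$, centred at $f_+(t_0,0)$, such that $\omega\mapsto x(f_+(t_0,\omega))$ is locally biholomorphic on $U$.

For $\zeta$ near $t_0$ with $|\zeta|\le1$, the inverse function theorem represents the local image of $U$ under $f_+(\zeta,\cdot)$ as a graph $y=\phi_\zeta(x)$ over a fixed ball. The function $\phi_\zeta$ is continuous in $\zeta$, and holomorphic in $\zeta$ for $|\zeta|<1$. The map $(\zeta,x)\mapsto(x,\phi_\zeta(x))$ factors through $f_+$, so it has rank at most $k$. Hence $\partial_\zeta\phi_\zeta=0$. By continuity, $\phi_\zeta$ is independent of $\zeta$ up to the boundary.

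Thus, for $t$ near $t_0$, all $Z_+(t)$ are germs of one connected submanifold $Z_+$, and $f_+(t,\cdot)$ covers a fixed neighbourhood of $f_+(t_0,0)$ in $Z_+$. The same argument gives a submanifold $Z_-$. By \eqref{jump}, $G(t)$ maps a fixed neighbourhood of $f_+(t_0,0)$ in $Z_+$ into $Z_-$. Consequently, for $t$ near $t_0$ the matrix
\[
g_t:=G(t_0)^{-1}G(t)
\]
maps a smaller fixed neighbourhood of this point in $Z_+$ into $Z_+$.

\smallskip
\emph{Step 4. A Lie algebra.}
Let $\fk$ be the set of $X\in\mathfrak{gl}_n$ whose vector field on the flag manifold is tangent to the germ $Z_+(t)$. It is a complex Lie algebra. By Step 3 and the identity theorem it is locally constant in $t$, hence independent of $t$.

We claim that $g_t\in\exp\fk$ for $t$ near $t_0$. The argument is the one used in the closed subgroup theorem. If the claim fails, there are $t_j\to t_0$ with $g_{t_j}=e^{X_j}e^{V_j}$, where $X_j\in\fk$, $0\ne V_j\in\fk^\perp$ and $X_j,V_j\to0$. The flows of elements of $\fk$ preserve $Z_+$ locally, so $e^{V_j}$ maps a fixed neighbourhood in $Z_+$ into $Z_+$. Any limit point of $V_j/\|V_j\|$ is then tangent to $Z_+$. It is a unit vector in $\fk\cap\fk^\perp$, which is impossible.

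By compactness of $\sT$, all matrices $G(s)^{-1}G(t)$ belong to the connected Lie subgroup with Lie algebra $\fk$. Hence the Lie algebra $\fh$ of $\bH$ lies in the algebraic hull of $\fk$. By Chevalley's theorem, this hull has the same derived algebra as $\fk$ \cite[\S7]{Bor}, so $[\fh,\fh]\subset\fk$.

Let $F_m$ denote the subspaces of the flag $f_+(1,0)$. Since the tangent space of $Z_+(1)$ is $\fa$, we conclude that
\begin{equation}\label{hor}
XF_m\subset F_{m+1}\qquad\text{for all }X\in[\fh,\fh]\text{ and all }m .
\end{equation}
The space $F_m$ consists of the values at $t=1$ of the functions in $\ker T(t^{-m-1}G)$. It is therefore independent of the factorization.

\smallskip
\emph{Step 5. Conclusion.}
Multiplying by a constant matrix on the left, we may assume that $G(1)=I$. Then $G$ takes values in $\bH$. By Grothendieck's theorem \cite{Gr},
\[
G=H_-\,\lambda(t)\,H_+ ,
\]
where $\lambda$ is a cocharacter, and $H_\pm$ are $\bH$-valued, holomorphic inside and outside $\sT$, and continuous up to $\sT$. To apply the theorem to a H\"older loop, write $G=G_0K$ with $G_0$ real analytic and $K$ close to $I$ in $C^{\mu/2}$. The implicit function theorem gives $K=K_-K_+$ within $\bH$. The function $G_0K_-$ is holomorphic in an annulus adjoining $\sT$ from outside, and so defines a holomorphic principal bundle on the sphere.

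The cocharacter $\lambda$ represents $[G]$, and its exponents are the partial indices of $G$. Let $E_m$ be the sum of the eigenspaces of $\lambda$ with exponents at most $m$. Then $F_m=H_+(1)^{-1}E_m$.

A root vector $X_\alpha$ lies in $[\fh,\fh]$, and so does $H_+(1)^{-1}X_\alpha H_+(1)$. By \eqref{hor}, $X_\alpha E_m\subset E_{m+1}$ for all $m$. But $X_\alpha\ne0$ raises exponents by $\langle\alpha,\lambda\rangle$. Hence $\langle\alpha,\lambda\rangle\le1$ for all roots, which is \eqref{minus}.
\end{proof}

\begin{corollary}\label{sl}
Let $G:\sT\to GL_n(\sC)$ be H\"older continuous and $\kappa:=\wind\det G$.
\begin{enumerate}
\item If $\bH\supset SL_n$, every generic partial index equals $\lfloor\kappa/n\rfloor$ or $\lceil\kappa/n\rceil$. Thus $T(G^\sigma)$ is one-sided invertible for an open and dense set of $\sigma$.
\item If $\bH$ is semisimple and simply connected, then $T(G^\sigma)$ is invertible for an open and dense set of $\sigma$.
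\end{enumerate}
\end{corollary}

For $G\in C^1$, the assumption in (i) holds as soon as the matrices $G(t)^{-1}G'(t)$ generate a complex Lie algebra containing $\mathfrak{sl}_n$.

\begin{example}
If $\bH=SO(n,\sC)$ with $n\ge3$, the generic indices are all zero for a contractible loop, and $(1,0,\dots,0,-1)$ otherwise. Next, let $g$ be a $2\times2$ H\"older loop with group $GL_2$ and $\wind\det g=1$, and let $G$ be its $(n-1)$st symmetric power. Then $\bH$ acts irreducibly and the generic indices are $0,1,\dots,n-1$. So Theorem \ref{gap}(ii) cannot be improved under its hypotheses.
\end{example}

\section{Piecewise constant generating functions}\label{s5}

We return to scalar Toeplitz plus Hankel operators. For step functions, a change of variable only moves the jumps, and the method gives information about each individual operator. Assertion (iii) below is an analogue of Bolibrukh's inequality for the splitting type of a bundle with an irreducible logarithmic connection \cite{AB}.

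\begin{theorem}\label{step}
Let $a$ and $b$ be step functions whose jumps lie among $\pm1$ and $e^{\pm i\theta_j}$, where $0<\theta_1<\dots<\theta_r<\pi$. Let $A=T(a)+H(b)$ be Fredholm on $H^p$.
\begin{enumerate}
\item Keep the values of $a$ and $b$ fixed. Then
\begin{equation}\label{exact}
\dim\ker A=\max\{\ind A,\ \nu(a,b)\}
\end{equation}
for all $(\theta_1,\dots,\theta_r)$ outside a closed set of measure zero.
\item If $r\le1$, formula \eqref{exact} holds without exception.
\item Suppose that \eqref{match} holds for no $\gamma$. Then either $A$ is one-sided invertible, or
\[
\dim\ker A+\dim\coker A\le r .
\]
In particular, $A$ is one-sided invertible whenever $|\ind A|\ge r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The map sending $\sigma\in\cD_0$ to the new positions of the jumps is continuous and onto. By Theorem \ref{main}, the exceptional positions form a set without interior points. Nearby positions are reached by $\omega=\sum s_j\omega_j$, where the $\omega_j$ are smooth and odd with $\omega_j(e^{i\theta_k})=\delta_{jk}$. So Lemma \ref{pert}(i) shows that the exceptional set is a proper real analytic subset.

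For the remaining assertions, let $\omega$ be odd and vanish at all points $e^{i\theta_j}$. Then $\sigma_{s\omega}$ fixes every jump, and $A^{\sigma_{s\omega}}=A$. By Proposition \ref{var}(ii), $B_\omega=0$. Also $B_{\sin\theta}=0$ by \eqref{wr}, while $\sin\theta_j\ne0$. Hence the functionals $\omega\mapsto B_\omega(u,\psi)$ on odd functions lie in a fixed complex space $E$ of dimension $\max\{r-1,0\}$.

(ii) Here $E=\{0\}$. The proof of Theorem \ref{main} therefore applies to $A$ itself.

(iii) Let the kernel and the cokernel both be non-trivial. By Proposition \ref{key}, the bilinear map $\ker\cA\times\coker\cA\to E$ does not vanish at any pair of non-zero vectors. In particular $r\ge2$. The projectivized decomposable tensors form a variety of dimension $\dim\ker A+\dim\coker A-2$, and this variety misses a linear subspace of codimension at most $r-1$. Its dimension is therefore less than $r-1$; this is Hopf's lemma on bilinear maps. The last claim follows from $\dim\ker A+\dim\coker A\ge|\ind A|+2$.
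\end{proof}

\begin{example}
Let $r=1$. Denote by $a_1,b_1$ and $a_2,b_2$ the values of $a,b$ for $0<\theta<\theta_1$ and for $\theta_1<\theta<\pi$. Denote by $a_j',b_j'$ the values on the reflected arcs, and put
\[
x_j:=b_j+b_j',\qquad y_j:=b_jb_j'-a_ja_j' .
\]
Condition \eqref{match} says that the two polynomials $\gamma^2-x_j\gamma+y_j$ have a common root. Hence, if
\[
(y_1-y_2)^2+(x_1-x_2)(x_1y_2-x_2y_1)\ne0,
\]
then on every space $H^p$ the operator $T(a)+H(b)$ is invertible exactly when it is Fredholm of index zero. The latter can be checked by the results of \cite{RS}.

As an application, let $\lambda$ be an eigenvalue of $H(b)$ on $H^2$ outside the essential spectrum. The matrix of $H(b)-\lambda I$ is symmetric, so its index is zero. Therefore
\[
\lambda^2=(b_1-\gamma)(b_1'-\gamma)=(b_2-\gamma)(b_2'-\gamma)
\]
for some $\gamma$. If $x_1\ne x_2$, these equations determine $\gamma$, and there are at most two such eigenvalues.
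\end{example}

\begin{example}
Genericity cannot be omitted from Theorem \ref{main}. Take $a=2$ and $b=-\frac32t-t^2$. The operator $A$ has index zero and annihilates $f=2+t$. Comparing the coefficients at $t^2$ and $t$ shows that \eqref{match} holds for no $\gamma$. So $A$ is not one-sided invertible, although $A^\sigma$ is invertible for an open and dense set of $\sigma$. Here $h=f$ and $g=l=-3/2$, and \eqref{wr} gives $B_{\sin2\theta}=3/4$. Thus $A^\sigma$ is already invertible for $\omega=s\sin2\theta$ with any small $s\ne0$.
\end{example}

\begin{remark}
Two cases of the matrix problem remain open. For $n\ge3$ we have not determined the generic partial indices of H\"older functions which are not completely reducible. For functions which are not H\"older continuous we prove only Theorem \ref{gap}. Neither restriction affects Theorem \ref{main}, which covers all Fredholm Toeplitz plus Hankel operators with bounded scalar generating functions.
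\end{remark}

\end{document}
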